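\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\title{Boundary slopes without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ei}{\mathfrak{E}}
\newcommand{\PEi}{\overline{\mathfrak{E}}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\mer}{\mathcal{M}}
\newcommand{\lon}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\begin{abstract}
Tillmann showed that each rational point in the logarithmic limit set of the
eigenvalue variety of a 3--manifold describes the boundary curves of an
essential surface. We give a short proof which uses neither algebraic curves
nor group actions on trees. The surface is obtained by compressing a level set
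of a real--valued function, which is built from ultrametric norms with a
partition of unity.
\end{abstract}

\maketitle


\section*{Introduction}

Let $M$ be a compact, orientable, irreducible 3--manifold bounded by tori. The
main result of Tillmann \cite{ti}, stated below as Theorem \ref{main}, assigns
to each rational direction in which the eigenvalue variety of $M$ goes to
infinity an essential surface with prescribed slopes, and with prescribed ratios
between its numbers of boundary curves on the different tori. It extends the
theorem of \cite{ccgls} on the Newton polygon of the $A$--polynomial.

The proof in \cite{ti} finds a curve going to infinity in the given direction
and applies Culler--Shalen theory \cite{cs} to it. This involves the tree of
$SL_2$ over a valued field, the axes and translation lengths of its isometries,
and an equivariant map to the tree, which is modified until the dual surface is
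essential. The boundary curves are then counted as in Section 5.6 of
\cite{ccgls} and Proposition 2.3 of \cite{du}. The recent account \cite{gt} also
works with curves and trees. None of these tools is needed here. Apart from
elementary algebra and PL topology, we quote only the Nullstellensatz, two
textbook facts about integral closure, and the loop theorem.

The first section passes directly from a rational direction to a field $K$ with
a discrete valuation.

The second section contains the observation which replaces the tree. Since any
three vectors in $K^2$ are linearly dependent, the logarithm of a norm on $K^2$
takes at most two values in $\RR/\Z$. We call the distance between them the
\emph{gap} of the norm.

In the third section, we choose norms on the fibres of a flat bundle over $M$,
much as one chooses a Riemannian metric, and take a level surface of (an
approximation to) the gap. By the intermediate value theorem, no path in this
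surface between different boundary curves can be deformed into $\partial M$.
This property survives compression and excludes boundary parallel annuli. Hence
the surface can be made essential without changing its boundary, and without
further reference to the representation.

The space of norms is due to Goldman and Iwahori \cite{gi}. It is known to give
a model of the tree, but this plays no part in the proof. Our linear choice of
norms over $\partial M$ is adapted from the linear map to an axis in
\cite{ccgls, du}.


\section{The logarithmic limit set}


\subsection{Logarithmic limit set}

Let $J$ be an ideal of $\C[X_1^{\pm1},\ldots,X_m^{\pm1}]$ with zero set
$V\subseteq(\C-\{0\})^m$, and write $X^\alpha$ for the monomial with exponent
$\alpha\in\Z^m$. A unit vector $\xi\in\RR^m$ belongs to Bergman's
\emph{logarithmic limit set} $V_\infty$ if each non--zero element of $J$ has at
least two terms whose exponents maximise $\alpha\cdot\xi$ (see \cite{be}). We
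use only the following property of a point $\xi\in V_\infty$:
\begin{equation}\label{nonvanishing}
  \text{no Laurent polynomial of the form }\
  1+\sum_{\alpha\cdot\xi<0}c_\alpha X^\alpha\
  \text{ vanishes identically on } V.
\end{equation}
Indeed, the Nullstellensatz would put a power of this polynomial in $J$, and the
power has the same form. Property (\ref{nonvanishing}) is equally immediate from
Bergman's other two descriptions of $V_\infty$, by sequences and by valuations:
such a polynomial tends to $1$ along the sequence, or has valuation $0$. The
equivalence of the descriptions is therefore not needed.


\subsection{Valuation finding lemma}

We recall two facts from commutative algebra.
\begin{enumerate}
\item[(A)] If a domain $B$ is finitely generated over $\C$, then its integral
closure in a finite extension of its fraction field is a finitely generated
$B$--module (\cite{ei}, Corollary 13.13).
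\item[(B)] An integrally closed Noetherian domain is the intersection of its
localisations at the primes of height one, and these are discrete valuation
rings (\cite{ma}, Theorems 11.2 and 11.5).
\end{enumerate}
The choice of coordinates in the next proof is Bergman's, and the use of
integral closure to produce a discrete valuation is standard.

\begin{lem}\label{valuation}
Let $R$ be an affine algebraic set, and let $V$ be the closure of the image of a
regular map $(X_1,\ldots,X_m):R\to(\C-\{0\})^m$. If $\xi\in V_\infty$ has
rational coordinate ratios, then there are a field $K$, a $\C$--algebra
homomorphism $\C[R]\to K$, a valuation $v:K-\{0\}\to\Z$ and a number $c>0$ such
that
\begin{equation*}
  (v(X_1),\ldots,v(X_m))=-c\,\xi .
\end{equation*}
\end{lem}

\begin{proof}
The homomorphism $\alpha\mapsto\alpha\cdot\xi$ on $\Z^m$ has infinite cyclic
image. So $\Z^m$ has a basis $\alpha_1,\ldots,\alpha_m$ with
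$\alpha_j\cdot\xi=0$ for $j<m$ and $\alpha_m\cdot\xi<0$. Put
$Y_j=X^{\alpha_j}$ and $t=X^{\alpha_m}$, and let $B_0$ be the subalgebra of
$\C[R]$ generated by $Y_1^{\pm1},\ldots,Y_{m-1}^{\pm1}$ and $t$. By
(\ref{nonvanishing}), the multiplicative set $1+tB_0$ does not contain $0$, and
hence it misses some prime ideal $P$ of $\C[R]$. Let $K$ be the fraction field
of $\C[R]/P$, and $B_1$ the image of $B_0$ in $K$. Then $t\neq0$ in $K$, since
$t$ is a unit of $\C[R]$, and $t^{-1}\notin B_1$ by the choice of $P$.

Adjoin to $B_1$ a transcendence basis of $K$ over its fraction field. The
resulting ring $B$ is a polynomial ring over $B_1$, so $t^{-1}\notin B$. The
integral closure $D$ of $B$ in $K$ also omits $t^{-1}$, because a monic equation
of degree $n$ for $t^{-1}$, multiplied by $t^{n-1}$, would give $t^{-1}\in B$.
By (A) and (B), some discrete valuation ring of $K$ contains $D$ and omits
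$t^{-1}$. Its valuation satisfies $v(Y_j)=0$ and $v(t)>0$. Thus, for a suitable
$c>0$, the equation $v(X^\alpha)=-c\,\alpha\cdot\xi$ holds on a basis of $\Z^m$,
and hence for all $\alpha$.
\end{proof}


\section{Ultrametric norms}


\subsection{The space of norms}

Let $K$ be a field with a valuation $v:K-\{0\}\to\Z$. Put $|z|=e^{-v(z)}$ and
$|0|=0$, and let $\|(z_1,z_2)\|=\max(|z_1|,|z_2|)$. By a \emph{norm} we mean a
function $N:K^2\to[0,\infty)$ which lies between two positive multiples of
$\|\cdot\|$ and satisfies
\begin{equation*}
  N(zw)=|z|N(w)\qquad\text{and}\qquad N(w+w')\le\max(N(w),N(w')).
\end{equation*}
As usual, the inequality is an equality if $N(w)\ne N(w')$. Following \cite{gi},
we give the set $\No$ of norms the metric
\begin{equation*}
  d(N,N')=\sup_{w\neq0}\big|\log N(w)-\log N'(w)\big| .
\end{equation*}
The rule $gN=N\circ g^{-1}$ defines an isometric action of $GL_2(K)$ on $\No$.
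Since $-1$ acts trivially, the group $PSL_2(K)=SL_2(K)/\{\pm1\}$ acts as well.


\subsection{The gap}

Write $\langle r\rangle$ for the distance from a real number $r$ to $\Z$. The
\emph{gap} of a norm $N$ is
\begin{equation*}
  \delta(N)=\sup_{w,w'\ne0}\big\langle\log N(w)-\log N(w')\big\rangle .
\end{equation*}
It is invariant under $GL_2(K)$. It is also continuous, since
$|\delta(N)-\delta(N')|\le2\,d(N,N')$.

\begin{lem}\label{gap}
For any norm $N$ and non--zero vectors $w,w'\in K^2$, the number
$\langle\log N(w)-\log N(w')\rangle$ equals either $0$ or $\delta(N)$.
\end{lem}

\begin{proof}
It suffices to show that $\log N$ takes at most two values modulo $\Z$. Suppose
that $w_1,w_2,w_3$ give three different values. Multiplication by a non--zero
scalar changes $\log N$ by an integer, so the non--zero terms in any non--trivial
linear combination of the $w_j$ have different norms. The combination is then
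non--zero. Hence $w_1,w_2,w_3$ are linearly independent in $K^2$, which is
absurd.
\end{proof}


\subsection{Extension lemma}

Let $M$ be a compact, connected manifold with universal cover $\widetilde M$. A
representation $\rho:\pi_1(M)\to PSL_2(K)$ determines a flat bundle
$\No_\rho=(\widetilde M\times\No)/\pi_1(M)$ over $M$. Its sections are the
equivariant maps $\widetilde M\to\No$.

\begin{lem}\label{extension}
Every continuous section of $\No_\rho$ over $\partial M$ extends continuously
over $M$.
\end{lem}

\begin{proof}
Extend the section to a section $N_0$ over an open collar $U_0$ by making it
constant along the collar lines. Cover $M-U_0$ by open balls $U_1,\ldots,U_k$ in
the interior of $M$, and choose a constant section $N_j$ over each of them. Given
a partition of unity $\varphi_0,\ldots,\varphi_k$ subordinate to this cover, put
\begin{equation*}
  N=\max_j\ \varphi_jN_j .
\end{equation*}
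A finite maximum of positive multiples of norms is a norm, and its formation
commutes with the group action. So $N$ is a section, and it equals $N_0$ over
$\partial M$. In a local trivialisation, each $\varphi_jN_j/\|\cdot\|$ is a
bounded function on $K^2-\{0\}$ which varies continuously in the uniform metric.
The same then holds for their maximum, and also for its logarithm, since at each
point of $M$ the maximum is bounded away from zero. Thus $N$ is continuous.
\end{proof}


\section{The eigenvalue variety}

From now on, $M$ is a compact, connected, orientable, irreducible 3--manifold
whose boundary components $\partial_1M,\ldots,\partial_hM$ are tori, with
$h\ge1$. We fix a basis $\mer_i,\lon_i$ of each $\pi_1(\partial_iM)$, and use the
same symbols for its image in $\pi_1(M)$.


\subsection{Essential surfaces}

Surfaces in $M$ are compact, PL and properly embedded. As in \cite{sh, ti}, a
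surface is \emph{essential} if it is non--empty and bicollared, and each of its
components is $\pi_1$--injective and is neither a sphere nor boundary parallel.
Consider the following condition on a surface $S$:
\begin{itemize}
\item[$(*)$] If a path in $S$ with endpoints on $\partial S$ is homotopic in $M$,
relative to its endpoints, to a path in $\partial M$, then both endpoints lie on
the same component of $\partial S$.
\end{itemize}

\begin{lem}\label{compression}
Let $S$ be a bicollared surface whose boundary is non--empty and consists of
curves which are non--contractible in $\partial M$. If $S$ satisfies $(*)$, then
there is an essential surface with the same boundary.
\end{lem}

\begin{proof}
Among the bicollared surfaces which satisfy $(*)$ and have the given boundary,
choose $S$ to minimise the usual complexity $\sum_F(2-\chi(F))^2$, where $F$ runs
over the components of $S$. We may discard any closed components.

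Suppose that some component is not $\pi_1$--injective. The loop theorem then
provides a disc $\Delta$ in the interior of $M$ such that
$\Delta\cap S=\partial\Delta$ is non--contractible in $S$ (\cite{he}, Chapter 6).
Let $S'$ be the result of compressing $S$ along $\Delta$. A path in $S'$ with
endpoints on $\partial S'=\partial S$ can be homotoped in $S'$ off the two new
discs, and then lies in $S$. Hence $S'$ satisfies $(*)$. But the compression
either lowers one of the numbers $2-\chi(F)$ by two, or splits it into two
positive summands. This contradicts minimality.

A boundary parallel component of $S$ would be parallel to a subsurface of a torus
bounded by non--contractible curves. It would thus be an annulus, and an arc
joining its two boundary curves would violate $(*)$. So $S$ is essential.
\end{proof}


\subsection{Boundary curves}

If a surface $S$ meets $\partial_iM$ in $n_i$ parallel curves of primitive class
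$\pm(p_i\mer_i+q_i\lon_i)$, then its \emph{coordinate} on $\partial_iM$ is
$\pm(n_ip_i,n_iq_i)$. For non--zero $y\in\RR^{2h}$, let $\Psi(y)$ be the class of
$y$ up to scaling and up to changing the sign of any pair $(y_{2i-1},y_{2i})$.
The \emph{projectivised boundary curve coordinate} of $S$ is
$\Psi(n_1p_1,n_1q_1,\ldots,n_hp_h,n_hq_h)$.

\begin{pro}\label{surface}
Let $K$ be a field with a valuation $v:K-\{0\}\to\Z$, and let
$\rho:\pi_1(M)\to PSL_2(K)$ be a representation. Suppose that for each $i$, the
elements $\rho(\mer_i)$ and $\rho(\lon_i)$ lift to commuting matrices in
$SL_2(K)$ with a common eigenvector, and let $a_i$ and $b_i$ be the valuations of
the respective eigenvalues. If these integers are not all zero, then there is an
essential surface with coordinate $\pm4(b_i,-a_i)$ on $\partial_iM$ for every $i$.
\end{pro}

\begin{proof}
\emph{Norms over the boundary.} Fix $i$, and identify $\partial_iM$ with
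$\RR^2/\Z^2$ so that $\mer_i$ and $\lon_i$ correspond to $(1,0)$ and $(0,1)$. Let
$\iota:\RR^2\to\widetilde M$ be an equivariant lift of the inclusion.

We extend the common eigenvector $u_1$ to a basis $u_1,u_2$ of $K^2$. If
$(a_i,b_i)\ne(0,0)$, then one of the two commuting matrices has distinct
eigenvalues, and we choose $u_2$ so that both are diagonal. If
$(a_i,b_i)=(0,0)$, then the diagonal entries have absolute value $1$, and we
scale $u_2$ so that the upper right entries have absolute value at most $1$. For
$x\in\RR^2$, put
\begin{equation*}
  s(x)=a_ix_1+b_ix_2,\qquad
  N_x(z_1u_1+z_2u_2)=\max\big(e^{s(x)}|z_1|,\ e^{-s(x)}|z_2|\big).
\end{equation*}
In both cases $N_{x+(1,0)}=\rho(\mer_i)N_x$ and $N_{x+(0,1)}=\rho(\lon_i)N_x$, so
this defines a section of $\No_\rho$ over $\partial_iM$.

Having done this for every $i$, we obtain from Lemma \ref{extension} a continuous
equivariant map $N:\widetilde M\to\No$ with $N(\iota(x))=N_x$ for each torus. Its
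gap descends to a continuous function on $M$, again denoted by $\delta$. Since
$\log N_x$ takes the values $\pm s(x)$ modulo $\Z$, we have
$\delta=\langle2s\rangle$ on $\partial_iM$.

\smallskip
\emph{The level surface.} Triangulate $M$ so that $\delta$ is affine on each
simplex of $\partial M$, and so finely that $\delta$ varies by less than $1/10$
on each simplex of $M$. Let $g$ be the function which is affine on simplices and
agrees with $\delta$ at the vertices. Then $|g-\delta|<1/10$, and $g=\delta$ on
$\partial M$. Choose $r\in(1/5,3/10)$ different from the values of $g$ at the
vertices. Then $S=g^{-1}(r)$ is a bicollared surface, and
\begin{equation}\label{bounds}
  1/10<\delta<2/5\quad\text{on } S.
\end{equation}
If $(a_i,b_i)=(0,0)$, then $S$ misses $\partial_iM$. Otherwise
$S\cap\partial_iM$ is the preimage of the two points $\pm r$ under the map
$2s:\RR^2/\Z^2\to\RR/\Z$. With $k=\gcd(a_i,b_i)$, it consists of $4k$ circles of
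class $\pm(b_i\mer_i-a_i\lon_i)/k$. So $S$ has the required coordinates, and by
Lemma \ref{compression} it remains to verify $(*)$.

\smallskip
\emph{Condition $(*)$.} Let $\gamma$ be a path in $S$ which is homotopic,
relative to its endpoints, to a path in $\partial_iM$. Lift the latter to a path
from $x$ to $y$ in $\RR^2$. Then $\gamma$ lifts to a path $\widetilde\gamma$ from
$\iota(x)$ to $\iota(y)$. Using the basis chosen for $\partial_iM$, define a
continuous function on $\widetilde M$ by
\begin{equation*}
  f=\log N(u_1)-\log N(u_2),
\end{equation*}
so that $f\circ\iota=2s$. By Lemma \ref{gap} and (\ref{bounds}), the values of
$\langle f\rangle$ along $\widetilde\gamma$ lie in $\{0\}\cup(1/10,2/5)$. At both
endpoints $\langle f\rangle=r$, so by continuity the value $0$ does not occur.
Hence $f$ maps $\widetilde\gamma$ into a single component of $\RR-\frac12\Z$. The
function $\langle\,\cdot\,\rangle$ is injective on this component, and therefore
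$2s(x)=2s(y)$. The segment from $x$ to $y$ thus projects into $\partial S$, where
it joins the endpoints of $\gamma$.
\end{proof}


\subsection{Eigenvalue variety}

Fix a finite presentation of $\pi_1(M)$. Let $R$ be the affine algebraic set of
tuples $(\rho,m_1,l_1,\ldots,m_h,l_h)$, where $\rho:\pi_1(M)\to SL_2(\C)$ is a
representation, recorded by the images of the generators, and the
$m_i,l_i\in\C-\{0\}$ satisfy
\begin{equation}\label{traces}
\begin{gathered}
  \tr\rho(\mer_i)=m_i+m_i^{-1},\qquad \tr\rho(\lon_i)=l_i+l_i^{-1},\\
  \tr\rho(\mer_i\lon_i)=m_il_i+(m_il_i)^{-1}.
\end{gathered}
\end{equation}
Forgetting $\rho$ maps $R$ to $(\C-\{0\})^{2h}$. Tillmann's \emph{eigenvalue
variety} $\Ei(M)$ is the closure of the image, and $\Ei_\infty(M)$ denotes its
logarithmic limit set.


\subsection{Boundary slopes}

For $\xi\in\RR^{2h}$, put $T_h\xi=(\xi_2,-\xi_1,\ldots,\xi_{2h},-\xi_{2h-1})$.
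The following is Lemma 11 of \cite{ti}.

\begin{thm}[Tillmann]\label{main}
For every $\xi\in\Ei_\infty(M)$ with rational coordinate ratios, $M$ contains an
essential surface with non--empty boundary and with projectivised boundary curve
coordinate $\Psi(T_h\xi)$.
\end{thm}


\subsection*{Remark}

When $h=1$, a side of the Newton polygon of the $A$--polynomial with outward
normal $(q,p)$ gives in this way the boundary class $p\mer_1-q\lon_1$, as in
\cite{ccgls}.


\subsection*{Proof of Theorem \ref{main}}

Apply Lemma \ref{valuation} to $R$ and $\xi$. The images in $K$ of the coordinate
functions satisfy the equations of $R$. They therefore give a representation
$\rho:\pi_1(M)\to SL_2(K)$, as in \cite{cs}, and elements $m_i,l_i\in K$ which
satisfy (\ref{traces}) and
\begin{equation*}
  (v(m_i),v(l_i))=-c\,(\xi_{2i-1},\xi_{2i}).
\end{equation*}
The matrices $\rho(\mer_i)$ and $\rho(\lon_i)$ commute, and by (\ref{traces})
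their eigenvalues lie in $K$. So they have a common eigenvector, with eigenvalues
$\mu_i$ and $\lambda_i$, say. Again by (\ref{traces}), we have
$\mu_i=m_i^{\pm1}$, $\lambda_i=l_i^{\pm1}$ and $\mu_i\lambda_i=(m_il_i)^{\pm1}$,
with independent signs. Hence $a_i=v(\mu_i)$ and $b_i=v(\lambda_i)$ satisfy
\begin{equation*}
  a_i^2=v(m_i)^2,\qquad b_i^2=v(l_i)^2,\qquad (a_i+b_i)^2=(v(m_i)+v(l_i))^2 .
\end{equation*}
It follows that $a_ib_i=v(m_i)v(l_i)$, and so $(a_i,b_i)=\pm(v(m_i),v(l_i))$.
Proposition \ref{surface} now gives an essential surface with coordinate
$\pm4c\,(\xi_{2i},-\xi_{2i-1})$ on $\partial_iM$ for every $i$. \qed


\subsection{$\mathbf{PSL_2(\C)}$--eigenvalue variety}

To define $\PEi(M)$, one uses representations into $PSL_2(\C)$ and replaces each
equation $\tr A=z+z^{-1}$ in (\ref{traces}) by $(\tr A)^2=z+2+z^{-1}$. The same
argument gives Lemma 14 of \cite{ti}:

\begin{thm}[Tillmann]\label{psl}
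Theorem \ref{main} holds with $\PEi_\infty(M)$ in place of $\Ei_\infty(M)$.
\end{thm}

\begin{proof}
Define $R$ using the new equations, and record a representation by matrices in
$SL_2(\C)$ which satisfy the relations of $\pi_1(M)$ up to sign. Lemma
\ref{valuation} gives $\rho:\pi_1(M)\to PSL_2(K)$ and $m_i,l_i\in K$ as before.
Lifts $A$ and $B$ of $\rho(\mer_i)$ and $\rho(\lon_i)$ satisfy $AB=\pm BA$. The
negative sign would force $\tr A=\tr B=\tr AB=0$, and hence $m_i=l_i=m_il_i=-1$,
which is impossible. So $A$ and $B$ commute.

An eigenvalue $\mu$ of $A$ satisfies $\mu^2=m_i^{\pm1}$ and $\mu\tr A=\mu^2+1$.
Thus $\mu\in K$ if $\tr A\ne0$, and otherwise $\mu=\pm\sqrt{-1}\in\C\subset K$.
The same applies to $B$. The eigenvalues on a common eigenvector satisfy
$\mu_i^2=m_i^{\pm1}$, $\lambda_i^2=l_i^{\pm1}$ and
$(\mu_i\lambda_i)^2=(m_il_i)^{\pm1}$. As above,
$2(a_i,b_i)=\pm(v(m_i),v(l_i))$, and Proposition \ref{surface} finishes the proof.
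\end{proof}


\subsection{Remark}

The boundary curves in Theorem \ref{main} are described in \cite{ti} as
\emph{strongly detected}: they belong to an essential surface dual to the tree at
an ideal point of a curve of characters. This notion is defined in terms of curves
and trees, and our construction translates into it as follows.

In Lemma \ref{valuation}, $D$ is the coordinate ring of an irreducible affine
variety, and the image of $\C[R]$ lies in $D[1/b]$ for some non--zero $b\in D$.
Any two points of an irreducible variety lie on an irreducible curve (\cite{mu},
\S6). Take such a curve through a zero of $t$ and a point where $tb\neq0$. We may
replace $K$ by its function field, and $v$ by the valuation at a place over that
zero. Some peripheral trace then has a pole, so $v$ lies over an ideal point of a
curve of characters.

Norms up to scale are the points of the tree of $SL_2(K)$, and the gap is the
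distance to the nearest vertex (see \cite{gi, pa}). Make the map to the tree
induced by $N$ transverse to the midpoints of edges, keeping it fixed over
$\partial M$. The dual surface meets $\partial_iM$ where $2s\in\frac12+\Z$, and so
has coordinate $\pm2(b_i,-a_i)$. It satisfies $(*)$, since different level lines
of $s$ map to different points of the tree. An essential dual surface is obtained
by compressing and by discarding spheres and boundary parallel components
\cite{sh}. By the proof of Lemma \ref{compression}, these moves leave the boundary
unchanged.


\end{document}
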